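\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pa}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.}\ }{\par\medskip}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\bg}[1]{\mathbf{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\PO}{\mathrm{P}\Omega}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
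\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\SL}{SL}

\title{Power Maps and the Character Fields of Simple Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20C15}
\keywords{Simple groups of Lie type, character fields, Galois automorphisms, power maps, maximal tori, spinor norm}

\begin{document}

\begin{abstract}
The field generated by the entries of the character table of a finite simple group was determined by Robinson--Thompson for the alternating groups and, recently, by Ketchum for the linear and unitary groups. We determine it for the simple symplectic, orthogonal and exceptional groups, in every rank and characteristic. The only groups left aside are the Suzuki and Ree groups and ${}^2E_6(2)$, whose character tables are known. As a consequence, we decide exactly when the defining prime ramifies in this field.
\end{abstract}

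\maketitle

\section{Introduction}

\begin{pa}
The entries of the character table of a finite group $G$ generate an abelian number field $\Q(G)=\Q(\chi(g)\mid\chi\in\Irr(G),\ g\in G)$. To know this field is to know the kernel of the Galois action on $\Irr(G)$. The question of which fields arise goes back to Fein--Gordon \cite{FG72}, and the first case to consider is that of a simple group $S$.

Robinson--Thompson \cite{RT95} computed $\Q(S)$ for the alternating groups. After work of Dawsey--Ono--Wagner \cite{DOW21} on $\mathrm{GL}_n(q)$ and $\SL_2(q)$, Ketchum \cite{Ket26} has computed it for the linear and unitary groups and has listed the fields $\Q(S)$ of degree $2$ or $3$. For the sporadic groups and ${}^2E_6(2)$, and for the Suzuki and Ree groups, the field can be read from the known character tables \cite{Atlas,CHEVIE}. In this article we treat all the remaining simple groups.

Let $S$ be defined over $\F_q$, with $q$ a power of the prime $p$, and let $\zeta_N$ be a primitive $|N|$th root of unity. We view integers prime to $N$ as automorphisms of $\Q(\zeta_N)$, and we set
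\[
\Lambda=\begin{cases}
\langle \e q\rangle&\text{if $S=E_6^\e(q)$},\\
\langle q^3,-1\rangle&\text{if $S={}^3D_4(q)$},\\
\langle q,-1\rangle&\text{otherwise},
\end{cases}
\qquad\qquad K(N)=\Q(\zeta_N)^{\Lambda}\quad\text{for }p\nmid N.
\]
Here $E_6^+=E_6$ and $E_6^-={}^2E_6$. If $q$ is odd then we write $q^*=(-1)^{(q-1)/2}q$.
\end{pa}

\begin{mthm}\label{thm:BC}
Assume the simple group $S$ is $\PSp_{2n}(q)$ with $n\geqslant2$, or $\Omega_{2n+1}(q)$ with $n\geqslant3$ and $q$ odd. Then $\Q(S)$ is generated by:
\begin{enumerate}
\item the fields $K(q^m\pm1)$ for $1\leqslant m<n$,
\item the two fields $K\bigl((q^n\pm1)/\gcd(2,q-1)\bigr)$,
\item $\sqrt{q^*}$, if $q$ is odd and $S\neq\Omega_9(q)$.
\end{enumerate}
\end{mthm}

\begin{pa}\label{pa:delta}
In even dimension further irrationalities appear, which come from Pfaffians. For $m\geqslant1$ and $\eta\in\{\pm1\}$, let $\sgn_{m,\eta}:\Lambda\to\{\pm1\}$ be the character with $q\mapsto\eta$ and $-1\mapsto(-1)^m$. We set
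\[
\delta_{m,\eta}=\prod_{i=0}^{m-1}\bigl(\zeta^{q^i}-\zeta^{-q^i}\bigr),\qquad\text{where }\zeta=\zeta_{q^m-\eta}.
\]
This is non-zero exactly when $q^m-\eta>2$, and $\la\in\Lambda$ multiplies it by $\sgn_{m,\eta}(\la)$. A \emph{signed partition} of $(n,\e)$ is a list $\pi$ of pairs $(m_i,\eta_i)$ with $\sum m_i=n$ and $\prod\eta_i=\e$. We write $\delta_\pi=\prod\delta_{m_i,\eta_i}$.
\end{pa}

\begin{mthm}\label{thm:D}
Assume $S=\PO^\e_{2n}(q)$ with $n\geqslant4$, and let $\Lambda_0$ be the kernel of $\sgn_{n,\e}$. Then $\Q(S)$ is generated by:
\begin{enumerate}
\item the fields $K(q^m\pm1)$ for $1\leqslant m<n$,
\item the numbers $\delta_\pi$, where $\pi$ is a signed partition of $(n,\e)$ with at least two parts,
\item the fixed field of $\Lambda_0$ in $\Q(\zeta_N)$, where $N=(q^n-\e)/\gcd(4,q^n-\e)$,
\item $\sqrt{q^*}$, if $q^n\equiv\e\pmod4$ and $n\neq4$,
\end{enumerate}
subject to the following modification. If $q\in\{3,5\}$ and $q^n\equiv\e\pmod 4$, define $\eta_0$ by $q-\e\eta_0=4$ and let $M=q^{n-1}-\eta_0$. Then $K(M)$ and $\delta_{n-1,\eta_0}\delta_{1,\e\eta_0}$ are to be replaced by the subfield of $\Q(\zeta_M)$ fixed by $\Lambda_0$ and $M/2-1$.
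\end{mthm}

\begin{pa}
For instance, $\Q(\Omega_7(3))=\Q(\sqrt{-3},\sqrt{13})$ and $\Q(\PO_8^+(3))=\Q(\sqrt{13})$. For odd $q$, the fields of the individual characters of $\Sp(V)$ and $\SO(V)$ were found by Schaeffer Fry--Taylor \cite{ST23}, and the term $\sqrt{q^*}$ for symplectic groups is familiar from their work. It never occurs for $\SO(V)$. For the simple orthogonal groups it is produced by the spinor norm. The dimensions $8$ and $9$, where it is missing, are also exceptions in Tiep--Zalesski's classification of the simple groups with only real classes \cite{TZ05}.

For an exceptional group $S$, Table~\ref{tab:main} defines a field $E(S)$ and a set of integers $\mathcal N(S)$. There $x=\e q$ if $S=E_6^\e(q)$, and $x$ takes both values $\pm q$ in the other cases. We write $\Phi_e$ for the value at $x$ of the $e$th cyclotomic polynomial. We let $d=\gcd(3,q-\e)$ in type $E_6^\e$, let $d=\gcd(2,q-1)$ in type $E_7$, and let $d=1$ otherwise.
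\end{pa}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
$S$&$E(S)$&$\mathcal N(S)$\\
\midrule
$G_2(q)$&$\Q(\zeta_3)$&$x^2-1$,\quad $\Phi_3$\\[2pt]
${}^3D_4(q)$&$\Q$&$(x^2-1)\Phi_3$,\quad $\Phi_{12}$\\[2pt]
$F_4(q)$&$\Q(\zeta_{12})$&$(x^2-1)\Phi_3$,\quad $\Phi_8$,\quad $\Phi_{12}$,\quad $(x^4-1)/2$ if $q$ is odd,\quad $\Phi_4$ if $q$ is even\\[2pt]
$E_6^\e(q)$&$\Q(\zeta_3)$&$(x^6-1)\Phi_4$,\quad $(x^2-1)\Phi_5$,\quad $(x^2-1)\Phi_8$,\quad $\Phi_9/d$,\quad $\Phi_3\Phi_{12}/d$\\[2pt]
$E_7(q)$&$\Q(\zeta_{12},\sqrt q)$&$(x^6-1)\Phi_4$,\quad $(x^2-1)\Phi_5$,\quad $(x^2-1)\Phi_8$,\quad $\Phi_4\Phi_8/d$,\\
&&$(x^3-1)\Phi_5/d$,\quad $(x^7-1)/d$,\quad $(x-1)\Phi_9/d$,\quad $(x^3-1)\Phi_{12}/d$\\[2pt]
$E_8(q)$&$\Q(\zeta_{60},\sqrt q)$&$(x^{12}-1)\Phi_8$,\quad $(x^{12}-1)\Phi_5$,\quad $(x^2-1)\Phi_7$,\quad $(x^4-1)\Phi_9$,\\
&&$\Phi_{15}$,\quad $\Phi_{20}$,\quad $\Phi_{24}$\\
\bottomrule
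\end{tabular}
\medskip
\caption{The data for the exceptional groups.}\label{tab:main}
\end{table}

\begin{mthm}\label{thm:exc}
Assume $S\neq{}^2E_6(2)$ is a simple group in Table~\ref{tab:main}. Then $\Q(S)$ is generated by $E(S)$ and the fields $K(N)$ with $N\in\mathcal N(S)$.
\end{mthm}

\begin{pa}
The field $E(S)$ is the one generated by the unipotent characters, which is known from work of Geck \cite{Gec03}. The content of Theorem~\ref{thm:exc} is the list $\mathcal N(S)$ and the assertion that nothing else is needed. In particular, no new irrationality comes from the classes of $E_6^\e(q)$ and $E_7(q)$ that are moved by diagonal automorphisms.

Ramification at $p$ was studied by Tiep--Zalesski \cite{TZ04}, who concentrate on groups of simply connected type. Apart from $\sqrt{q^*}$ and $E(S)$, all the generators above lie in cyclotomic fields of conductor prime to $p$. So for simple groups we obtain the following.
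\end{pa}

\begin{mcor}
Let $S$ be as in Theorem~\ref{thm:BC}, \ref{thm:D} or \ref{thm:exc}. Then $p$ ramifies in $\Q(S)$ if and only if one of the following holds:
\begin{enumerate}
\item $q$ is odd and not a square, and $S$ is $\PSp_{2n}(q)$, or $\Omega_{2n+1}(q)$ with $n\neq4$, or $\PO_{2n}^\e(q)$ with $n\neq4$ and $q^n\equiv\e\pmod4$;
\item $q$ is not a square and $S$ is $E_7(q)$ or $E_8(q)$;
\item $p=2$ and $S$ has type $F_4$, $E_7$ or $E_8$; or $p=3$ and $S$ has type $G_2$, $F_4$, $E_6^\e$, $E_7$ or $E_8$; or $p=5$ and $S$ has type $E_8$.
\end{enumerate}
\end{mcor}

\subsection*{Structure of the Paper}
\begin{pa}
We work mostly with power maps on conjugacy classes, and we compute no character values. Section~\ref{sec:prelim} collects what we need from the literature on characters and unipotent elements. Classical groups are set up in Section~\ref{sec:classical}. We study powers of the unipotent part of an element in Section~\ref{sec:spinor} and powers of its semisimple part in Section~\ref{sec:ss-classical}, where Theorems~\ref{thm:BC} and \ref{thm:D} are proved.

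For exceptional groups, Section~\ref{sec:tori} shows that the fields $K(N)$ lie in $\Q(S)$. Section~\ref{sec:inndiag} proves the reverse inclusion up to diagonal automorphisms. These are dealt with in Section~\ref{sec:diag}, which ends with the proof of Theorem~\ref{thm:exc}.
\end{pa}

\subsection*{Notation}
\begin{pa}
We identify $\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$ with $\gal=\widehat{\mathbb Z}^\times=\gal_p\times\gal_{p'}$, where $\gal_p=\mathbb Z_p^\times$, and we write $k=k_pk_{p'}$ accordingly. From now on $\Lambda$ is regarded as a closed subgroup of $\gal_{p'}$. We write $k\in\Lambda\pmod N$ if $k$ is congruent modulo $N$ to an element of $\Lambda$. This says that $k$ fixes $K(N)$. An element $k\in\gal_p$ is called a \emph{square in $\F_q$} if its residue modulo $p$ is one. For odd $q$ this says that $k$ fixes $\sqrt{q^*}$.

For $g\in S$ and $k\in\gal$ the power $g^k$ is defined, and $k$ sends $\chi(g)$ to $\chi(g^k)$. Hence $\Q(S)$ is the fixed field of
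\[
\Gamma(S)=\{k\in\gal\mid g^k\text{ is conjugate to $g$ for all }g\in S\}.
\]
If $g=su$ is the Jordan decomposition then $g^k=s^{k_{p'}}u^{k_p}$. Algebraic groups are taken over $\overline{\F}_q$ and written in bold. The same letter in ordinary type denotes the fixed points of the Frobenius endomorphism $F$.
\end{pa}

\section{Characters and Unipotent Elements}\label{sec:prelim}

\begin{pa}\label{pa:jordan}
Let $\bg H$ be a connected reductive group with connected centre and let $\bg H^\star$ be its dual. The Jordan decomposition of Digne--Michel \cite[Thm.~7.1]{DiM90} labels $\Irr(H)$ by the $H^\star$-classes of pairs $(s,\nu)$, with $s\in H^\star$ semisimple and $\nu$ a unipotent character of $C_{H^\star}(s)$. Multiplying $s$ by a central element multiplies the character by a linear character that is trivial on $[\bg H,\bg H]^F$. Srinivasan--Vinroot \cite[\S5]{SV20} have shown that if $\chi$ has label $(s,\nu)$ then its Galois conjugate $\chi^k$ has label $(s^k,\nu^k)$.

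The fields of the unipotent characters are given in \cite[\S5]{Gec03}. In classical types and in type ${}^3D_4$ these characters are rational. In the other types of Table~\ref{tab:main} their values generate $E(S)$. Distinct unipotent characters have distinct irreducible restrictions to $S$, so $E(S)\subseteq\Q(S)$.
\end{pa}

The following is known, see \cite{TZ04,ST18}.

\begin{lem}\label{lem:scale}
Assume $\bg H$ is connected reductive, and that $p$ is good for $\bg H$ and does not divide the order of the fundamental group of $[\bg H,\bg H]$. Let $u\in H$ be unipotent, with an $F$-stable associated cocharacter $\tau$. Let $k\in\gal_p$ and let $t\in\F_{q^2}$ be a square root of $k\bmod p$. Then $\tau(t)u\tau(t)^{-1}$ is $H$-conjugate to $u^k$. In particular, $u^k$ is $H$-conjugate to $u$ if $k$ is a square in $\F_q$.
\end{lem}

\begin{proof}
By the proof of \cite[Prop.~4.10]{ST18} there is an $F$-equivariant Springer isomorphism $\phi$ such that $\phi(u^k)$ is $H$-conjugate to $k\phi(u)$. The element $\tau(t)$ multiplies $\phi(u)$ by $t^2=k$.
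\end{proof}

We will apply this to centralisers of semisimple elements, in classical groups for $p$ odd and in types $E_6$ and $E_7$ for $p\geqslant5$. The hypotheses hold in these cases.

\section{Classical Groups}\label{sec:classical}

\begin{assumption}
Until the end of Section~\ref{sec:ss-classical}, the group $S$ is as in Theorem~\ref{thm:BC} or \ref{thm:D}. We write $S=G/Z(G)$, where $G=\Sp(V)$ or $\Omega(V)$, and $D=\dim V$.
\end{assumption}

\begin{pa}\label{pa:tori}
We denote by $\SO(V)$ the rational points of the connected orthogonal group, so that $\SO(V)=\Omega(V)$ for even $q$. The \emph{sign} of an element of $\GO(V)$ is $1$ if it lies in $\SO(V)$ and $-1$ otherwise. If $q$ is odd and $V$ has dimension $2n$ and type $\e$, then $-1\in\Omega(V)$ if and only if the determinant of the form is a square, and this holds if and only if $q^n\equiv\e\pmod4$.

Let $\mu_{m,\eta}\leqslant\overline{\F}_q^\times$ be the subgroup of order $q^m-\eta$. A $\Lambda$-orbit on $\overline{\F}_q^\times\setminus\{\pm1\}$ has even size $2m$ and lies in $\mu_{m,\eta}$ for a unique $\eta$. We call $(m,\eta)$ its \emph{type}. Let $V_{m,\eta}$ be a symplectic space, or an orthogonal space of type $\eta$, of dimension $2m$. Its isometry group has a cyclic maximal torus $\{[a]\mid a\in\mu_{m,\eta}\}$, where $[a]$ has eigenvalues $a^{\pm q^i}$ for $0\leqslant i<m$.

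For $\la\in\Lambda$ the map $[a]\mapsto[a^\la]$ is induced by an isometry. In the orthogonal case, counting sign changes in the Weyl group shows that this isometry has sign $\sgn_{m,\eta}(\la)$. For odd $q$ every maximal torus of $\SO(V)$ surjects onto $\SO(V)/\Omega(V)$. So $[a]$ has trivial spinor norm exactly when $a$ is a square in $\mu_{m,\eta}$, and semisimple elements conjugate in $\SO(V)$ are conjugate under $\Omega(V)$.
\end{pa}

\begin{pa}\label{pa:wall}
For $g=su\in G$ we write $V=V_0\perp V'$, where $V_0$ is the sum of the $(\pm1)$-eigenspaces of $s$. Jordan blocks are always taken over $\overline{\F}_q$. We use the following facts from the classification of conjugacy classes \cite{Wal63}.
\begin{enumerate}[label=(\alph*)]
\item The pair $(V',g)$ is determined up to isometry by the similarity class of $g$ on $V'$. The centraliser of $s$ on $V'$ is a product of general linear and unitary groups.
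\item Let $V$ be orthogonal and $q$ odd. On the $1$-eigenspace of $s$, and likewise on the $(-1)$-eigenspace, the centraliser of $g$ is an extension of a $p$-group by $\prod_{j\text{ odd}}\GO_{r_j}(q)\times\prod_{j\text{ even}}\Sp_{r_j}(q)$. Here $r_j$ is the number of blocks of size $j$.
\item Let $V$ be orthogonal. If $C_{\GO(V)}(g)\leqslant\SO(V)$ then $V_0$ has type $+$ and dimension divisible by $4$. For odd $q$ this follows from (b), and for even $q$ see \cite[Thm.~2.5]{FST12}.
\end{enumerate}
\end{pa}

\begin{lem}\label{lem:split}
Assume $V$ is orthogonal, $q$ is odd, and $C_{\SO(V)}(g)\leqslant\Omega(V)$. Then all Jordan blocks of $g$ on $V'$ have even size, and for each of the eigenvalues $\pm1$ the blocks of odd size have distinct sizes.
\end{lem}

\begin{proof}
Otherwise $V$ has an orthogonal summand $V_{m,\eta}\otimes J$, with $J$ orthogonal of odd dimension, on which $g$ acts as $[a]\otimes v$ with $v$ unipotent. If $b\in\mu_{m,\eta}$ is a non-square, then $[b]\otimes1$ centralises $g$ and has non-trivial spinor norm.
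\end{proof}

\begin{lem}\label{lem:conj}
Let $g=su\in G$ and suppose $s$ acts on $V'$ as $[a_1]\oplus\dots\oplus[a_t]$ with $a_i\in\mu_{m_i,\eta_i}\setminus\{\pm1\}$. Assume $k\in\gal_{p'}$ satisfies $k\in\Lambda\pmod{q^{m_i}-\eta_i}$ for all $i$. Then $g^k=ygy^{-1}$ for an isometry $y$ that is trivial on $V_0$. If $V$ is orthogonal, then the following hold:
\begin{enumerate}
\item $k$ multiplies $\prod_i\delta_{m_i,\eta_i}$ by the sign of $y$;
\item if $q$ is odd and all blocks of $g$ on $V'$ have even size, then we may take $y\in\Omega(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $g$ and $g^k$ agree on $V_0$ and are similar on $V'$, so $y$ exists by \ref{pa:wall}(a). By \ref{pa:tori}, some isometry of $V'$ with the sign stated in (i) conjugates $s$ to $s^k$. It differs from $y$ by an element centralising $s$, and such an element has sign $1$. This gives (i).

In (ii), the space $V'$ is an orthogonal sum of spaces $U\otimes J$, with $U$ and $J$ symplectic, on which $g$ acts as $[a]\otimes v$ with $v$ unipotent. On each summand we may conjugate by an element of $\Sp(U)\otimes1$. This group is generated by $p$-elements, so lies in $\Omega(V)$.
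\end{proof}

\section{Power Maps and the Spinor Norm}\label{sec:spinor}

For $g\in G$, let $h(g)$ be the number of Jordan blocks of size $1\bmod4$ minus the number of size $3\bmod 4$. If $V$ is orthogonal and $q$ is odd, then blocks of even size occur in pairs, so $h(g)\equiv D\pmod4$.

\begin{lem}\label{lem:spinor}
Assume $V$ is orthogonal, $q$ is odd, and $k\in\gal_p$ is not a square in $\F_q$. For any $g\in G$ there is an element $y\in\SO(V)$ with $g^k=ygy^{-1}$, such that $y\in\Omega(V)$ if and only if $h(g)\equiv D\pmod8$.
\end{lem}

\begin{proof}
Let $\bg H$ be the spin group and let $z$ generate the kernel of its action on $\overline V=V\otimes\overline{\F}_q$. Lift $g$ to $\tilde g=su\in H$ and apply Lemma~\ref{lem:scale} in $C_{\bg H}(s)$. As $t^q=-t$, the class of $\tilde g^k$ is obtained from that of $\tilde g$ by twisting with $\tau(t)^{-1}F(\tau(t))=\tau(-1)$.

The space $\overline V$ is an orthogonal sum of subspaces stable under $g$ and $\tau$, each of which is either one block of odd size or a pair of totally singular blocks of equal size. On a block of size $j$ the weights of $\tau$ are $j-1,j-3,\dots,1-j$. Let $\nu$ be the cocharacter with weights $1$ and $-1$ on the two blocks of each pair of even size, and weight $0$ elsewhere. It commutes with $\tau$ and $g$, and it lifts to $\bg H$ because these blocks have even size. Hence $\nu(-1)\in C^\circ_{\bg H}(\tilde g)$.

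All weights of $\tau+\nu$ are even, so $\tau+\nu=2\mu$ for a cocharacter $\mu$ of $\SO(\overline V)$. In $\bg H$ we then have $(\tau+\nu)(-1)=z^c$, where $c$ is the sum of the positive weights of $\mu$. A block of odd size $j$ contributes $(j^2-1)/8$ to $c$, and a pair of even size $j$ contributes $j^2/4$. Therefore $c\equiv(D-h(g))/4\pmod2$.

We have shown that $\tau(-1)\in z^cC^\circ_{\bg H}(\tilde g)$. By the Lang--Steinberg Theorem, $\tilde g^k=\tilde y\tilde g\tilde y^{-1}$ for some $\tilde y$ with $\tilde y^{-1}F(\tilde y)=z^c$. We take $y$ to be the image of $\tilde y$.
\end{proof}

\begin{prop}\label{prop:p-part}
If $\sqrt{q^*}$ is listed for $S$ in Theorem~\ref{thm:BC} or \ref{thm:D}, then $\Gamma(S)\cap\gal_p$ is the stabiliser of $\sqrt{q^*}$ in $\gal_p$. Otherwise $\gal_p\leqslant\Gamma(S)$.
\end{prop}

\begin{proof}
If $q$ is even then the underlying algebraic group has trivial centre, and $\gal_p$ fixes every character by \ref{pa:jordan}. So let $q$ be odd. By Lemma~\ref{lem:scale}, applied in the symplectic or spin group, we need only consider $k\in\gal_p$ that is not a square in $\F_q$. Such a $k$ swaps the two classes of transvections in $\PSp(V)$. We may therefore assume $V$ is orthogonal. If $D$ is even and $-1\notin\Omega(V)$, then $\SO(V)=\Omega(V)\times\langle-1\rangle$ and $k\in\Gamma(S)$ by Lemma~\ref{lem:spinor}.

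Next let $D\in\{8,9\}$. By Lemma~\ref{lem:spinor} it suffices to show that $h(g)\equiv D\pmod 8$ when $g$ is as in Lemma~\ref{lem:split}. Write $h(g)=h_++h_-$ according to the eigenvalues $\pm1$. Then $h_-$ is even, as $\det g=1$. Blocks of distinct odd sizes with signed count $h$ fill at least $h(2h-1)$ dimensions. Hence $h_+\in\{-1,0,1,2\}$ and $h_-\in\{0,2\}$, and they are not both $2$. Thus $5\leqslant D-h(g)\leqslant10$, which forces $D-h(g)=8$.

In the remaining cases we construct an element whose class is moved by $k$. We prescribe its blocks of odd size as follows.
\[
\begin{array}{c|cccccccc}
D\bmod 8&0&1&2&3&4&5&6&7\\\hline
\text{eigenvalue }1&5,1&3&7,3&3&-&1&5,1&1\\
\text{eigenvalue }{-1}&5,1&7,3&-&-&-&-&-&5,1
\end{array}
\]
As $D\geqslant7$ and $D\notin\{8,9\}$, the dimension left over is a non-negative multiple of $4$. We fill it with unipotent blocks of size $2$ on a hyperbolic space. We scale the form on each odd block so that its determinant is that of $V$ modulo squares. For even $D$ this determinant is a square, so in all cases the resulting space is isometric to $V$.

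This gives an element $g\in\Omega(V)$, and $C_{\SO(V)}(g)\leqslant\Omega(V)$ by \ref{pa:wall}(b). In each column $h(g)\equiv D+4\pmod8$, so $g^k$ is not conjugate to $g$ in $\Omega(V)$. It is not conjugate to $-g$ either, because the eigenvalues $1$ and $-1$ have different multiplicities.
\end{proof}

\section{Power Maps and Semisimple Parts}\label{sec:ss-classical}

Let $\Gamma_0\leqslant\gal_{p'}$ be the subgroup fixing all the generators in Theorem~\ref{thm:BC} or \ref{thm:D} other than $\sqrt{q^*}$. We say $S$ is \emph{special} if the modification in Theorem~\ref{thm:D} applies. We first consider the elements that have a long orbit of eigenvalues.

\begin{lem}\label{lem:long}
For any $k\in\gal_{p'}$, the following hold.
\begin{enumerate}
\item The element $k$ fixes the $S$-class of every $g\in G$ having an orbit of $2n$ eigenvalues if and only if it fixes the fields in Theorem~\ref{thm:BC}(ii), respectively Theorem~\ref{thm:D}(iii).
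\item If $S$ is special, then $k$ fixes the $S$-class of every $g\in G$ having an orbit of eigenvalues of type $(n-1,\eta_0)$ if and only if $k\in\langle\Lambda_0,M/2-1\rangle\pmod M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Such an element lies in a torus $\{[a]\mid a\in\mu_{n,\eta}\}\cap G$. The image of this torus in $S$ is cyclic, and its order $N$ is the modulus in the theorem. Let $s$ be a generator. If $s^k$ is conjugate to $zs$ with $z\in Z(G)$, then comparing eigenvalues gives $s^k=zs^\la$ for some $\la\in\Lambda$. So $k\equiv\la\pmod N$ and $s^\la$ is conjugate to $s$. In the case of Theorem~\ref{thm:D} this forces $\la\in\Lambda_0$, by \ref{pa:tori}. The converse also follows from \ref{pa:tori}.

(ii). Such an element is $s=[a]\oplus[b]$ with $a\in\mu_{n-1,\eta_0}$ and $b\in\mu_{1,\e\eta_0}$, where $a$ and $b$ are both squares or both non-squares. Its class is fixed by $\Lambda_0$. Let $\kappa=M/2-1$. We have $M\equiv0\pmod8$ if $n$ is odd and $M\equiv4\pmod8$ if $n$ is even, so $\kappa\equiv(-1)^n\pmod4$.

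If $a$ and $b$ are squares then $b=\pm1$, and $s^\kappa=s^{-1}$ is conjugate to $s$. Otherwise $b$ has order $4$ and $-s^\kappa=[a^{-1}]\oplus[b^{(-1)^{n-1}}]$, which is conjugate to $s$ by \ref{pa:tori}. This proves one direction.

Conversely, take $a$ and $b$ to be generators and suppose $s^k$ is conjugate to $\pm s$. After possibly replacing $k$ by $k\kappa$ modulo $M$, the sign is $+$. Then $k\equiv\la\pmod M$ for some $\la\in\Lambda$, and $\la\in\Lambda_0$ because $s^\la$ is conjugate to $s$.
\end{proof}

\begin{prop}\label{prop:suff}
We have $\Gamma_0\leqslant\Gamma(S)$.
\end{prop}

\begin{proof}
Let $k\in\Gamma_0$ and $g\in G$. After Lemma~\ref{lem:long} we may assume that each orbit of eigenvalues of $g$ on $V'$ has a type $(m,\eta)$ with $m<n$ and $k\in\Lambda\pmod{q^m-\eta}$. We apply Lemma~\ref{lem:conj} with one summand $[a_i]$ for each orbit, counted with multiplicity. This settles the symplectic case, so let $V$ be orthogonal.

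We claim $g^k$ is conjugate to $g$ in $\SO(V)$. This is clear unless $C_{\GO(V)}(g)\leqslant\SO(V)$. In that case $V_0$ has type $+$ and dimension $4r$, by \ref{pa:wall}(c). Adding $2r$ parts $(1,-1)$ to the types $(m_i,\eta_i)$ gives a signed partition $\pi$ of $(n,\e)$ for which $\delta_\pi$ is one of the listed generators. As $k$ fixes $\delta_\pi$ and $\delta_{1,-1}^2\neq0$, Lemma~\ref{lem:conj}(i) shows that $y\in\SO(V)$. This proves the claim.

We are now done unless $q$ is odd and $C_{\SO(V)}(g)\leqslant\Omega(V)$. In that case Lemmas~\ref{lem:split} and \ref{lem:conj}(ii) apply.
\end{proof}

\begin{lem}\label{lem:nec-cong}
Let $k\in\Gamma(S)$ and $m<n$. Then $k\in\Lambda\pmod{q^m-\eta}$, unless $S$ is special and $(m,\eta)=(n-1,\eta_0)$.
\end{lem}

\begin{proof}
We may assume $q^m-\eta>2$. Let $a$ generate $\mu_{m,\eta}$. We must show that $k$ stabilises the orbit of $a$. If $V$ is symplectic or $q$ is even, let $s=[a]\oplus1$. If $V$ is orthogonal, $q$ is odd and $D-2m\geqslant3$, let $s=[a]\oplus[b]\oplus1$. Here $b=a$ when $m=1$, and $b$ generates $\mu_{1,-1}$ when $m>1$.

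In each case $s\in G$ has the eigenvalue $1$, and for odd $q$ it does not have the eigenvalue $-1$. So $s^k$ is conjugate to $s$ itself, and $k$ permutes the eigenvalues. The claim follows, first for $m=1$ and then for $m>1$.

There remains the case where $V$ is orthogonal, $q$ is odd, $D=2n$ and $m=n-1$. Let $s=[a]\oplus[b]$ with $b$ a generator of $\mu_{1,\e\eta}$. We are done unless $-1\in G$ and $s^k$ is conjugate to $-s$. The orbit of $a$ is longer than that of $b$, and $b^k=b^{\pm1}$, so this implies $-b=b^{-1}$. Then $q-\e\eta=4$, which is the excluded case.
\end{proof}

\begin{prop}\label{prop:nec}
If $k\in\Gamma(S)$ then $k_{p'}\in\Gamma_0$.
\end{prop}

\begin{proof}
After Lemmas~\ref{lem:long} and \ref{lem:nec-cong}, it remains to show that $k$ fixes each non-zero $\delta_\pi$ listed in Theorem~\ref{thm:D}. Write $\mu_i=\mu_{m_i,\eta_i}$ for the parts of $\pi$, so that $|\mu_i|>2$. We consider elements $s=\bigoplus_i[a_i]\in G$ with $a_i\in\mu_i\setminus\{\pm1\}$. Their centralisers lie in $\SO(V)$. By Lemma~\ref{lem:conj}(i), it suffices to find one such that $s^k$ is conjugate to $s$ in $\SO(V)$. For even $q$ any choice will do, so let $q$ be odd. Note that if $|\mu_i|>4$ then $a_i$ may be chosen to be a square or a non-square, as we please.

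Suppose $n$ is even. Then $s$ exists, because if all $\mu_i$ have order $4$ then $\pi$ has $n$ parts. The Pfaffian of the skew-adjoint map $s-s^{-1}$ is non-zero. It is unchanged when $s$ is replaced by $-s$, and it is multiplied by the sign of $y$ when $s$ is conjugated by $y\in\GO(V)$. As $s^k$ is $G$-conjugate to $\pm s$, the element $y$ of Lemma~\ref{lem:conj} has sign $1$.

Now suppose $n$ is odd, and first assume that the parts of $\pi$ are distinct and different from $(2,1)$. As $n\geqslant5$, a largest part $(m_1,\eta_1)$ has $m_1\geqslant3$. We choose $s\in G$ with $a_1$ a generator of $\mu_1$ or the square of one. Then $a_1^2$ has order at least $(q^{m_1}-1)/4$, which exceeds $q^{m_1/2}+1$. If $-a_1$ were an eigenvalue of $s$, then $a_1^2$ would lie in $\mu_1\cap\mu_{m,\eta}$ for some $(m,\eta)\neq(m_1,\eta_1)$ with $m\leqslant m_1$. This intersection has order at most $q^{m_1/2}+1$. So $-s$ does not have the same eigenvalues as $s$. Since $s^k$ does, it is conjugate to $s$.

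Otherwise we remove from $\pi$ either two equal parts or a part $(2,1)$. The corresponding factor of $\delta_\pi$ is fixed by $k$. The corresponding subspace has type $+$ and dimension divisible by $4$, so it carries a unipotent element $u$ with all blocks of size $2$. If one of the remaining $\mu_i$ has order greater than $4$, then we can choose $g=u\oplus\bigoplus[a_i]\in G$, with the sum over the remaining parts. This element has the eigenvalue $1$ but not $-1$, so $g^k$ is conjugate to $g$. By Lemmas~\ref{lem:scale} and \ref{lem:spinor}, the element $g^{k_{p'}}$ is then conjugate to $g$ in $\SO(V)$. As $C_{\GO(V)}(g)\leqslant\SO(V)$, Lemma~\ref{lem:conj}(i) shows that $k$ fixes $\delta_\pi$.

Finally, suppose all the remaining $\mu_i$ have order $4$. There is an odd number of them, so these parts equal $(1,\e)$, and we must show that $k$ fixes $\delta_{1,\e}$. The previous paragraph, applied to the parts $(n-2,\e)$ and $(2,1)$, shows that $k$ fixes $\delta_{n-2,\e}$. This suffices, because $q-\e$ divides $q^{n-2}-\e$ and $\sgn_{n-2,\e}=\sgn_{1,\e}$.
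\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:BC} and \ref{thm:D}]
By Propositions~\ref{prop:suff} and \ref{prop:nec} we have $\Gamma(S)=(\Gamma(S)\cap\gal_p)\times\Gamma_0$. The first factor is given by Proposition~\ref{prop:p-part}. We now take fixed fields.
\end{proof}

\section{Cyclic Tori in Exceptional Groups}\label{sec:tori}

\begin{assumption}
From now on $S$ is as in Theorem~\ref{thm:exc}. We write $S=G/Z$, where $\bg G$ is simply connected and $Z=Z(G)$ has order $d$.
\end{assumption}

\begin{pa}\label{pa:norm}
Let $\bg T$ be an $F$-stable maximal torus with character lattice $X$ and Weyl group $W$. Then $F$ acts on $X$ as $qw^{-1}$ for an automorphism $w$ of the root system. We have $w\in W$ if $F$ is split, $-w\in W$ in type ${}^2E_6$, and $w^3\in W$ in type ${}^3D_4$. The group $T$ consists of those $t\in\bg T$ with $(w\mu)(t)=\mu(t)^q$ for all $\mu\in X$.

In particular, the elements of $W\cap\langle w,-1\rangle$ act on $T$ as the powers by elements of $\Lambda$. So $\Lambda$ fixes every semisimple class of $S$. A character is trivial on $T$ exactly when it lies in $(q-w)X$, and for all $\mu\in X$ we have
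\begin{equation}\label{eq:norm}
|(q-w)\mu|^2=(q-1)^2|\mu|^2+q\,|w\mu-\mu|^2.
\end{equation}
\end{pa}

\begin{lem}\label{lem:cyclic}
Assume $T=\langle s\rangle$ is cyclic and $j\in\{1,d\}$. If $s^{jk}$ is $\bg G$-conjugate to $s^j$, then $k$ acts on $\langle s^j\rangle$ as an element of $C_W(w)$. For $j=1$ this also holds in ${}^2E_6(2)$. If $q\geqslant4$ then $s$ is regular.
\end{lem}

\begin{proof}
Let $\Psi$ be the set of roots trivial on $s^j$. If $\alpha\in\Psi$ then $j\alpha=(q-w)\mu$ with $\mu\in X$. We claim $w\mu=\mu$. Otherwise \eqref{eq:norm} gives $j^2|\alpha|^2\geqslant(q^2-q+1)c$, where $c$ is the least squared length of a non-zero vector in $X$.

For $j=1$ this is impossible, as $|\alpha|^2\leqslant2c$ outside type $G_2$, whilst in type $G_2$ we have $|\alpha|^2\leqslant3c$ and $q\geqslant3$. For $j>1$ we normalise so that $|\alpha|^2=2$. If $j=2$ then $c=3/2$ and $q\geqslant3$, which is impossible. If $j=3$ then $c=4/3$, which leaves only $q=4$. There $F$ is split and $w\mu-\mu$ lies in the root lattice, so \eqref{eq:norm} gives $18\geqslant12+8$. This proves the claim.

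Hence $j\alpha=(q-1)\mu$ and $w$ fixes $\Psi$ pointwise. Comparing lengths shows that $\Psi$ is empty if $j=1$ and $q\geqslant4$. As $\bg G$ is simply connected, the stabiliser of $s^j$ in $W$ is the Weyl group of $\Psi$. So there is a unique $v\in W$ sending $s^j$ to $s^{jk}$ and preserving a given positive system of $\Psi$. The element $wvw^{-1}$ has the same properties, because $w$ acts on $T$ as a power map.
\end{proof}

\begin{pa}\label{pa:table}
Table~\ref{tab:tori} lists some cyclic maximal tori, with $x$ as in Table~\ref{tab:main}. The label is that of the class of $(x/q)w$ in \cite{Car72}, where the centraliser orders may be found. For the structure of the tori see \cite{DF91,Shi74,Sho74}, and for type ${}^3D_4$ see \cite{DeM87}. In each case $C_W(w)=W\cap\langle w,-1\rangle$.

For the rest of this section, let $k\in\gal_{p'}$ fix every semisimple class of $S$. If $s$ generates $T$, then $s^k$ is conjugate to an element of $Zs$, so $s^{dk}$ is conjugate to $s^d$. Lemma~\ref{lem:cyclic} therefore gives
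\begin{equation}\label{eq:basic}
k\in\Lambda\pmod{|T|/d}\qquad\text{for every torus $T$ in Table~\ref{tab:tori}.}
\end{equation}
We will show that $k\in\Lambda\pmod N$ for all $N\in\mathcal N(S)$. For $G_2(q)$ and ${}^3D_4(q)$ this is \eqref{eq:basic}. In the other cases we are free to multiply $k$ by an element of $\Lambda$, and we use the following two remarks repeatedly.
\begin{itemize}
\item If $x$ has odd order modulo some $N>2$, then $-1$ is not a power of $x$ modulo $N$.
\item If $\pm x^i\equiv1\pmod{x^4-1}$, then the sign is $+$ and $4\mid i$. Likewise, if $q\geqslant3$ and $\pm x^i\equiv1\pmod{x^2-1}$, then the sign is $+$ and $2\mid i$.
\end{itemize}
\end{pa}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll@{\qquad\quad}llll}
\toprule
Type&Label&$\pm|T|$&$|C_W(w)|$&Type&Label&$\pm|T|$&$|C_W(w)|$\\
\midrule
$G_2$&$A_1$&$x^2-1$&4&$E_7$&$A_4+A_2$&$(x^3-1)\Phi_5$&30\\
&$A_2$&$\Phi_3$&6&&$A_6$&$x^7-1$&14\\
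${}^3D_4$&&$(x^2-1)\Phi_3$&4&&$E_6(a_1)$&$(x-1)\Phi_9$&18\\
&&$\Phi_{12}$&4&&$E_6$&$(x^3-1)\Phi_{12}$&24\\
$F_4$&$A_2+\tilde A_1$&$(x^2-1)\Phi_3$&12&$E_8$&$D_7$&$(x^4-1)\Phi_{12}$&24\\
&$B_4$&$\Phi_8$&8&&$A_4+A_3$&$(x^4-1)\Phi_5$&40\\
&$F_4$&$\Phi_{12}$&12&&$A_4+A_2+A_1$&$(x^2-1)\Phi_3\Phi_5$&60\\
$E_6^\e$&$A_4+A_1$&$(x^2-1)\Phi_5$&10&&$A_6+A_1$&$(x^2-1)\Phi_7$&28\\
&$D_5$&$(x^2-1)\Phi_8$&8&&$A_7$ (parabolic)&$x^8-1$&16\\
&$D_5(a_1)$&$(x^4-1)\Phi_6$&12&&$E_6(a_1)+A_1$&$(x^2-1)\Phi_9$&36\\
&$E_6(a_1)$&$\Phi_9$&9&&$E_8(a_5)$&$\Phi_{15}$&30\\
&$E_6$&$\Phi_3\Phi_{12}$&12&&$E_8(a_2)$&$\Phi_{20}$&20\\
&&&&&$E_8(a_1)$&$\Phi_{24}$&24\\
\bottomrule
\end{tabular}
\medskip
\caption{Some cyclic maximal tori.}\label{tab:tori}
\end{table}

\begin{lem}\label{lem:F4}
If $S=F_4(q)$ then $k\in\Lambda\pmod N$ for all $N\in\mathcal N(S)$.
\end{lem}

\begin{proof}
Only the moduli $(q^4-1)/2$ and $q^2+1$ are in question. The lattice $X$ is spanned by orthonormal vectors $e_1,\dots,e_4$ and $\beta=\frac12(e_1+e_2+e_3+e_4)$. Let $\rho\in W$ be the rotation $e_1\mapsto e_2\mapsto-e_1$, let $r\in W$ swap $e_3$ and $e_4$, and take $w=\rho r$. Then $C_W(w)=\langle\rho,r,-1\rangle$ contains $\langle w,-1\rangle$ with index $2$. If $q$ is even then $T$ is cyclic of order $q^4-1$, and Lemma~\ref{lem:cyclic} shows that $k$ is a power of $q$ modulo $q^2+1$.

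Let $q$ be odd. Choose $a$ of order $q^2+1$, choose $b$ of order $q^2-1$, and choose $c$ with $c^2=(ab)^{q+1}$. Then $c^{q-1}=(ab)^{(q^2-1)/2}=a^{-1}$. As $w\beta=\beta-e_1$, there is an element $s\in T$ on which $e_1,\dots,e_4,\beta$ take the values $a,a^q,b,b^q,c$.

This element is regular. Indeed, the roots in the span of $e_3$ and $e_4$ are non-trivial on $s$ because $q\geqslant3$. The other roots are non-trivial on the $\ell$-part of $s$, for any odd prime $\ell$ dividing $q^2+1$. So, as in Lemma~\ref{lem:cyclic}, $k$ acts on $\langle s\rangle$ as some $v\in C_W(w)$.

If $v\notin\langle w,-1\rangle$ then we may assume $v=\rho$, so that $b^k=b$ and $c^k=ca^{-1}$. The $2$-part of $c$ has order dividing $q^2-1$, so it is fixed by $k$. But the $2$-part of $a$ is $-1$, a contradiction. Hence $k\in\Lambda$ modulo the order of $s$, which is a multiple of $(q^4-1)/2$.
\end{proof}

\begin{lem}\label{lem:E6}
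If $S=E_6^\e(q)$ then $k\in\Lambda\pmod N$ for all $N\in\mathcal N(S)$.
\end{lem}

\begin{proof}
Recall that $x=\e q\neq-2$. By \eqref{eq:basic} we may assume $k\equiv1\pmod{(x^4-1)\Phi_6/d}$, and $k$ is a power of $x$ modulo $\Phi_3/d\geqslant7$. We claim that $k\equiv x^i\pmod{x^3-1}$ for some $i$. If $d=1$ this is clear, as $x-1$ and $\Phi_3$ are coprime.

Let $d=3$, so that $q\geqslant4$. The centraliser in $G$ of a suitable graph automorphism is $F_4(q)$. Let $s$ generate its torus of order $|(x^2-1)\Phi_3|$. By Lemma~\ref{lem:cyclic} this element is regular in $F_4$, hence in $\bg G$. It is also real. If $s^k$ is conjugate to $zs$ with $1\neq z\in Z$, then $zs$ is real, and it follows that $s$, $zs$ and $z^2s$ are conjugate. So $s^k$ is conjugate to $s$ in any case.

The unique element of $W$ sending $s$ to $s^k$ commutes with the graph automorphism, so it lies in $W(F_4)$. Lemma~\ref{lem:cyclic}, applied to $F_4$, gives $k\equiv\pm x^i\pmod{x^3-1}$. Reducing modulo $\Phi_3/3$ shows that the sign is $+$, as claimed.

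In particular $k\equiv1\pmod{x-1}$. Hence the divisor $d$ may be dropped from \eqref{eq:basic} for the three tori whose order is divisible by $x^2-1$, and $k\equiv1\pmod{(x^4-1)\Phi_6}$. It remains to show that $3\mid i$, as then $k\equiv1\pmod{(x^6-1)\Phi_4}$.

The number $N=|(x^3+1)\Phi_3/d|$ is prime to $d$. The subgroup $\SL_6^\e(q)\leqslant G$ contains an element $t$ with eigenvalues $\xi,\xi^x,\dots,\xi^{x^5}$, where $\xi$ has order $N$, and $t^k$ is conjugate to $t$ in $G$. On one of the $27$-dimensional modules these six eigenvalues have multiplicity at least $2$. Now $x$ has order $6$ modulo $x^3+1$ and order $3$ modulo $\Phi_3/d$. If $3\nmid i$, it follows that $\xi$, $\xi^k$ and $\xi^{k^2}$ lie in three distinct $\Lambda$-orbits of size $6$. This gives at least $36$ eigenvalues, which is absurd.
\end{proof}

\begin{lem}\label{lem:E7}
If $S=E_7(q)$ then $k\in\Lambda\pmod N$ for all $N\in\mathcal N(S)$.
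\end{lem}

\begin{proof}
There is a Levi subgroup whose derived group $\bg H$ is simply connected of type ${}^2E_6$. Let $s$ generate one of the tori of $H$ in Table~\ref{tab:tori}. Suppose a minuscule weight $\mu_0$ of $\bg H$ is trivial on $s^d$, so that $d\mu_0=(q-w)\mu$. As $d\leqslant q-1$, equation \eqref{eq:norm} forces $\mu$ to be minuscule and fixed by $w$. This is impossible, since $w\in-W(E_6)$ swaps the two orbits of minuscule weights.

On the $56$-dimensional module, $s$ therefore has the eigenvalue $1$ exactly twice, and for odd $q$ it does not have the eigenvalue $-1$. So $s^k$ is conjugate to $s$ itself, by an element of $W$ permuting the two weights that are trivial on $\bg H\cap\bg T$. Such an element lies in $\pm W(E_6)$. Applying Lemma~\ref{lem:cyclic} to $\bg H$ gives
\begin{equation}\label{eq:2E6}
k\in\Lambda\quad\text{modulo each of}\quad(q^2-1)\Phi_5(-q),\quad(q^2-1)\Phi_8,\quad(q^4-1)\Phi_3(q).
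\end{equation}
We may assume $k\equiv1\pmod{(q^4-1)\Phi_3(q)}$. Three moduli in $\mathcal N(S)$ are not covered by \eqref{eq:basic} and \eqref{eq:2E6}.

The first is $(q^2-1)\Phi_5(q)$. By \eqref{eq:basic} we have $k\equiv\pm q^i\pmod{(q^3-1)\Phi_5(q)/d}$, and reducing modulo $\Phi_3(q)$ shows that the sign is $+$. We may take $i$ even, and then $k\equiv q^i\pmod{(q^2-1)\Phi_5(q)}$.

The second is $(q^6-1)\Phi_4$. As $k\equiv1\pmod{q+1}$, it follows from \eqref{eq:2E6} that $k$ is a power of $-q$ modulo $\Phi_5(-q)$. By \eqref{eq:basic} it is then a power of $-q$ modulo $(q^3+1)\Phi_5(-q)/d$, so it has odd order modulo $(q^3+1)/d$. Next, \eqref{eq:basic} for $(q^3-1)\Phi_{12}/d$, together with $k\equiv1\pmod{\Phi_3(q)}$, gives $k^4\equiv1\pmod{\Phi_{12}}$. Writing $k\equiv\pm q^j\pmod{(q^3+1)\Phi_{12}/d}$, we deduce that $3\mid j$ and so $k\equiv\pm1\pmod{(q^3+1)/d}$. Since its order is odd, $k\equiv1$ for this modulus. Hence $k\equiv1\pmod{(q^6-1)\Phi_4}$.

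The third is $\Phi_4\Phi_8/d$. If $q\geqslant3$, then \eqref{eq:2E6} gives $k\equiv q^i\pmod{\Phi_8}$ with $i$ even. So modulo $\Phi_4\Phi_8/d$ we have $k\equiv q^i$ if $4\mid i$, and $k\equiv-q^{i+4}$ otherwise. If $q=2$ we use the torus with label $D_6(a_1)$, which has order $85$. Here $C_W(w)$ has order $32$. It is generated by $w$, $-1$ and the reflection in a root fixed by $w$, and this reflection acts trivially on $T$. So Lemma~\ref{lem:cyclic} gives $k\in\Lambda\pmod{85}$.
\end{proof}

\begin{lem}\label{lem:E8}
If $S=E_8(q)$ then $k\in\Lambda\pmod N$ for all $N\in\mathcal N(S)$.
\end{lem}

\begin{proof}
We may assume $k\equiv1\pmod{(q^4-1)\Phi_{12}}$. Let $x=\pm q$. By \eqref{eq:basic}, $k$ is a power of $x^4$ modulo $x^8-1$ and modulo $(x^4-1)\Phi_5$. It is then a power of $x$ modulo $(x^2-1)\Phi_3\Phi_5$, so it has odd order modulo $x^3-1$.

The torus with label $E_6+A_1$ is cyclic \cite{DF91}, and $C_W(w)=\langle w,-1,r\rangle$, where $r$ is the reflection in the factor $A_1$. The subtorus fixed pointwise by $r$ has $|x^3-1|\Phi_{12}$ rational points. So $k\equiv\pm x^i\pmod{(x^3-1)\Phi_{12}}$ by Lemma~\ref{lem:cyclic}. Reducing modulo $\Phi_{12}$ gives $6\mid i$. Hence $k\equiv\pm1$, and so $k\equiv1$, modulo $x^3-1$.

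Using both values of $x$, we obtain $k\equiv1\pmod{q^{12}-1}$. The powers of $x^4$ above may be taken to be powers of $x^{12}$. This deals with the moduli $(x^{12}-1)\Phi_8$ and $(x^{12}-1)\Phi_5$.

Only $(x^4-1)\Phi_9$ remains. As $x$ has order $9$ modulo $(x-1)\Phi_9$, it suffices to show that $k$ is a power of $x$ for this smaller modulus. If $x\neq2$, this follows from \eqref{eq:basic} for $(x^2-1)\Phi_9$ and $k\equiv1\pmod{x^2-1}$. If $x=2$ we use $w=w_1w_2$, with $w_1$ of type $E_6(a_1)$ and $w_2$ of type $A_2$ in orthogonal subsystems. Then $|T|=73\cdot7$ and $C_W(w)=\langle w_1,w_2,-1\rangle$. As $k\equiv1\pmod7$, Lemma~\ref{lem:cyclic} shows that $k$ is a power of $2$ modulo $73$.
\end{proof}

\section{Conjugacy up to Diagonal Automorphisms}\label{sec:inndiag}

\begin{assumption}
From now on $k\in\gal$ fixes $E(S)$ and satisfies $k\in\Lambda\pmod N$ for all $N\in\mathcal N(S)$.
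\end{assumption}

\begin{lem}\label{lem:all-tori}
Let $\bg T$ be an $F$-stable maximal torus. After multiplying $k$ by an element of $\Lambda$, one of the following holds:
\begin{enumerate}
\item $k$ acts trivially on $T/Z$;
\item $d=1$ and $\bg T=\bg T_1\bg T_2$ for $F$-stable subtori such that $|T_1|$ is prime to $|T_2|\,|W|$ and $w$ is rationally irreducible on $\bg T_1$. Moreover, $k$ acts on $T$ as an element $v\in C_W(w)$ that stabilises $\bg T_1$ and is trivial on $\bg T_2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is the minimal polynomial of $w$, then $f(q)$ annihilates $T$. We go through the characteristic polynomials in \cite{Car72,DeM87}. In all but the following three cases, either $f(q)$ or $|T|/d$ divides an element of $\mathcal N(S)$, and so (i) holds.

\emph{Type $F_4$, with $\Phi_4$ dividing the characteristic polynomial exactly once.} If $q$ is odd then the exponent of $T$ divides $(q^4-1)/2$, see \cite{Sho74}, and (i) holds. Let $q$ be even. We may assume $k\equiv1\pmod{q^2-1}$, and $k$ is a power of $q$ modulo $q^2+1$. In each of the four classes concerned, $W$ contains the rotation that agrees with $w$ on the $\Phi_4$-plane and is trivial on its complement. So (ii) holds, with $|T_1|=q^2+1$ and $v$ a power of this rotation.

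\emph{Type $E_7$, with $\pm w$ in the class $D_6(a_1)$.} Here $|T|=(q\mp1)\Phi_4\Phi_8$, and we may assume $k\equiv1\pmod{q^4-1}$. Let $q$ be odd and write $k\equiv\pm q^i\pmod{(q^2-1)\Phi_8}$. The sign is $+$ and $i$ is even. This modulus has the same $2$-part as $q^4-1$, so in fact $4\mid i$. Then $k\equiv q^i\pmod{(q^8-1)/2}$ and (i) holds.

If $q$ is even, then the modulus $\Phi_4\Phi_8$ shows that $k$ is a power of $q^2$ modulo $\Phi_8$. In $W(D_6)$ the element $\pm w$ is a product of negative cycles of lengths $4$ and $2$, and the square of the first cycle lies in $W(D_6)$. So (ii) holds, with $|T_1|=\Phi_8$ and $v$ a power of this square.

\emph{Type $E_8$, with $(x/q)w=w_1w_2$ as in the proof of Lemma~\ref{lem:E8}.} Here $|T|=\Phi_3\Phi_9$. We may assume $k\equiv1\pmod{x^{12}-1}$, and then $k\equiv x^i\pmod{(x^4-1)\Phi_9}$ for some $i$. If $3\mid x-1$, then the last modulus has the same $3$-part as $x^3-1$. So $3\mid i$ and $k\equiv x^i\pmod{\Phi_3\Phi_9}$, which gives (i). Otherwise (ii) holds, with $|T_1|=\Phi_9$ and $v$ a power of $w_1$.
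\end{proof}

\begin{lem}\label{lem:lambda}
Let $\bg H$ be $\bg G$ or its adjoint quotient, let $s\in H$ be semisimple, and let $\bg C=C_{\bg H}^\circ(s)$. For each $\la\in\Lambda$ there is an element $y\in H$ with $ysy^{-1}=s^\la$ that fixes every unipotent character of $C$ and every $F$-stable unipotent class of $\bg C$.
\end{lem}

\begin{proof}
Let $\bg T$ be a maximally split torus of $\bg C$, so that $w$ permutes the simple roots of $\bg C$. By \ref{pa:norm}, $\la$ acts on $T$ as an element $\pm w^i\in W$. This element is $F$-fixed, so it has a representative $y\in H$. It stabilises each $F$-orbit of simple factors of $\bg C$.

There is at most one factor of type $D_m$ with $m\geqslant4$. If this factor is untwisted and $m$ is even, then neither $w$ nor $-1$ induces a graph automorphism on it. By a theorem of Lusztig, see \cite[Thm.~2.5]{Mal08}, an automorphism of a simple algebraic group commuting with $F$ can move a unipotent character only if it induces a graph automorphism of an untwisted $D_m$ with $m$ even. Field automorphisms fix all unipotent characters. Hence $y$ fixes every unipotent character of $C$.

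Finally, $-1$ fixes every unipotent class of $\bg C$, and so does a split Frobenius endomorphism. So $w$ fixes those classes that are $F$-stable.
\end{proof}

\begin{prop}\label{prop:inndiag}
For every $g\in S$, the elements $g$ and $g^k$ are conjugate under an inner-diagonal automorphism of $S$.
\end{prop}

\begin{proof}
The dual group $\bg G^\star$ is the adjoint quotient of $\bg G$, so $O^{p'}(G^\star)\cong S$. Let $s\in O^{p'}(G^\star)$ be semisimple and let $\bg C=C^\circ_{\bg G^\star}(s)$. We claim that $s^k=ysy^{-1}$ for some $y\in G^\star$ fixing every unipotent character of $C$.

We apply Lemma~\ref{lem:all-tori} to a torus whose image contains $s$. By Lemma~\ref{lem:lambda}, we need only treat case (ii), with $s\notin T_2$. Then some power $s_1\in T_1$ of $s$ has prime order not dividing $|W|$. Its connected centraliser $\bg L$ is a Levi subgroup, and $s_1\in Z^\circ(\bg L)$. An $F$-stable subtorus of $\bg T$ either contains $\bg T_1$ or lies in $\bg T_2$, so $\bg T_1\leqslant Z^\circ(\bg L)$. Hence $v$ fixes every root of $\bg C\leqslant\bg L$, and we may take $y$ to represent $v$. This proves the claim.

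Now let $\bg G\leqslant\wt{\bg G}$ be a regular embedding. Let $\chi\in\Irr(\wt G)$ be trivial on $Z$, with label $(\tilde s,\nu)$ as in \ref{pa:jordan}. The image $s\in G^\star$ of $\tilde s$ lies in $O^{p'}(G^\star)$, by \cite[Prop.~2.7]{ST23}; a detailed proof is in \cite[\S2]{Ket26}. The character $\nu$ is inflated from $C$. Its values lie in $E(S)$, by \ref{pa:jordan} applied to the simple factors of $\bg C$, so $\nu^k=\nu$.

Lifting $y$ to $\wt G^\star$, we see that the label $(\tilde s^k,\nu)$ of $\chi^k$ is conjugate to $(\tilde sz,\nu)$ for a central element $z$. Therefore $\chi^k$ and $\chi$ agree on $G$. These restrictions span the class functions on $S$ that are invariant under diagonal automorphisms, and the statement follows.
\end{proof}

\section{Diagonal Automorphisms in Types $E_6$ and $E_7$}\label{sec:diag}

\begin{pa}
Assume $d>1$, so that $Z=Z(\bg G)$ has prime order. The field $E(S)$ is $\Q(\zeta_3)$ or $\Q(\zeta_3,\zeta_4,\sqrt{q^*})$. Hence $k_p$ and $k_{p'}$ both satisfy our standing assumption on $k$, and we may treat them separately.
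\end{pa}

\begin{lem}\label{lem:diag-p}
If $k\in\gal_p$ then $k\in\Gamma(S)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:inndiag}, $k$ preserves each orbit of the diagonal automorphisms on the classes of $S$. It commutes with these automorphisms, so it acts on the classes with order $1$ or $d$. If $p\in\{2,3\}$ then $k\equiv1\pmod p$, so $k$ lies in a pro-$p$ group, and $p\neq d$. Now let $p\geqslant5$. In type $E_7$ the element $k$ is a square in $\F_q$, so Lemma~\ref{lem:scale} applies. In type $E_6$ that lemma shows that $k^2$ acts trivially, and $d=3$.
\end{proof}

\begin{pa}\label{pa:E7-centralisers}
For a unipotent element $u\in G$, let $\bg C=C_{\bg G}(u)$, let $A(u)=\bg C/\bg C^\circ$, and let $\bg R$ be the reductive quotient of $\bg C^\circ$. The groups $\bg R$ and $\bg C/Z\bg C^\circ$ are given in all characteristics in \cite[Tables~22.1.2, 22.1.3]{LS12}. In type $E_7$ with $p$ odd, the following are the classes for which $\bg R\neq1$ and $\bg C/Z\bg C^\circ$ is not a $p$-group.
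\[
\begin{array}{c|ccccc}
u&A_2&A_2+A_1&D_4(a_1)&D_4(a_1)+A_1&A_3+A_2\\
\bg R&A_5&A_3T_1&A_1^3&A_1^2&A_1T_1\\\hline
u&A_4&D_5(a_1)&E_6(a_3)&A_4+A_1&E_6(a_1)\\
\bg R&A_2T_1&A_1T_1&A_1&T_2&T_1
\end{array}
\]
The group $\bg C/Z\bg C^\circ$ is the symmetric group of degree $3$ for $D_4(a_1)$, and it has order $2$ otherwise. Let $\bg L$ be a Levi subgroup in which $u$ is distinguished. We record two properties of these classes.

Firstly, $[\bg R,\bg R]$ is simply connected. For $E_6(a_3)$ this is because $Z\leqslant Z^\circ(\bg L)$, so $\bg R$ has a central involution. In the other cases the roots orthogonal to $\bg L$ form a system of the type of $[\bg R,\bg R]$. Their root subgroups centralise $u$ and generate the derived group of a Levi subgroup.

Secondly, every element of $\bg C\setminus Z\bg C^\circ$ inverts $Z^\circ(\bg R)$. Indeed, $-1\in W$ stabilises the $\bg L$-class of $u$, so some element of $\bg C$ inverts $Z^\circ(\bg L)$. If $Z^\circ(\bg R)\neq1$, then this element lies outside $Z\bg C^\circ$, which has index $2$.
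\end{pa}

\begin{prop}\label{prop:diag-pprime}
If $k\in\gal_{p'}$ then $k\in\Gamma(S)$.
\end{prop}

\begin{proof}
Let $g=su\in G$, so that $g^k=s^ku$, and let $\bg C=C_{\bg G}(u)$. By Proposition~\ref{prop:inndiag} there is an element $y\in\bg G$ with $y^{-1}F(y)\in Z$ and $ygy^{-1}\in Zg^k$. Necessarily $y\in\bg C$. Let $\bg S$ be an $F$-stable maximal torus of $C^\circ_{\bg G}(g)$. If $Z\leqslant\bg S$, then by the Lang--Steinberg Theorem we can multiply $y$ by an element of $\bg S$ so that $y\in G$. We therefore assume $Z\cap\bg S=1$.

The Levi subgroup $\bg M=C_{\bg G}(\bg S)$ then has centre $Z\times\bg S$, and $s$ is isolated in $\bg M$. If $\bg M=\bg G$, then $s^6=1$ in type $E_6$ and $s^{12}=1$ in type $E_7$. As $k$ fixes $E(S)$, this gives $g^k=g$. So let $\bg M\neq\bg G$. A proper Levi subgroup with disconnected centre has type $2A_2$, $2A_2+A_1$ or $A_5$ in $E_6$. In $E_7$ it contains $(3A_1)''$, so either all its factors have type $A$ or it has type $D_4+A_1$, $D_5+A_1$ or $D_6$.

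\emph{Case 1: $s\in Z(\bg M)$.} Then $u$ is distinguished in $\bg M$ and $\bg S$ is a maximal torus of $\bg C^\circ$, so $Z\cap\bg C^\circ=1$. It suffices to show that $F$ acts trivially on $A(u)$, as then $y^{-1}F(y)\in Z\cap\bg C^\circ$ and $y\in G$.

By the tables cited in \ref{pa:E7-centralisers}, we have $A(u)=Z$ unless $u$ is in the class $D_4(a_1)+A_1$ of $E_7$, where $|A(u)|=4$. Consider there the two characters of $A(u)$ that are non-trivial on $Z$. As $u$ is not distinguished in $\bg G$, they belong to the generalised Springer series of the Levi subgroup $(3A_1)''$, see \cite[\S15]{Lus84}. Since $F$ is split, every member of this series is $F$-stable \cite[24.2]{Lus86}. The two characters generate the character group of $A(u)$, so $F$ acts trivially.

\emph{Case 2: $s\notin Z(\bg M)$.} Then $\bg G$ has type $E_7$, the group $\bg M$ has a factor of type $D$, and $s^2\in Z\times\bg S$. The torus $\bg S$ has dimension at most $2$, and $N_{\bg G}(\bg M)/\bg M$ is a Weyl group of type $A_1$ or $B_2$, see \cite{How80}. So the exponent of $\bg S^F$ divides $q^2-1$ or $q^2+1$, and the order of $s$ divides $q^4-1$. Hence $s^k=s^\la$ for some $\la\in\Lambda$. By Lemma~\ref{lem:lambda} there is an element $c\in\bg C$ with $csc^{-1}=s^k$.

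We have $s\notin Z\bg C^\circ$, since otherwise $\bg S$ would be a maximal torus of $\bg C^\circ$ and $s$ would lie in $Z\bg S$. So $u$ is in one of the classes of \ref{pa:E7-centralisers}, and $s$ inverts $Z^\circ(\bg R)$. As $\bg S\neq1$, the group $\bg R$ is not a torus.

Let $\bg D\leqslant\bg C^\circ$ be the preimage of $[\bg R,\bg R]$, and use bars for images in $\bg N=\bg C/\bg D$. Then $\bg N^\circ$ is a torus of dimension at most $1$, inverted by $\bar s$. From the structure of $\bg C/Z\bg C^\circ$, we see that $C_{\bg N}(\bar s)$ is generated by $\bar s$, $\bar Z$ and the elements of order at most $2$ in $\bg N^\circ$. Hence $F$ fixes $C_{\bg N}(\bar s)$ pointwise, and $\bar s^{12}=1$.

It follows that $\bar s^k=\bar s$. So $\bar c\in C_{\bg N}(\bar s)$ is $F$-fixed, and $c^{-1}F(c)\in C_{\bg D}(s)$. Now $\bg D$ is an extension of a connected unipotent group by a simply connected group, so $C_{\bg D}(s)$ is connected by \cite[Thm.~8.1]{Ste68}. By the Lang--Steinberg Theorem we may take $c\in G$, and then $cgc^{-1}=g^k$.
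\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
We have $E(S)\subseteq\Q(S)$ by \ref{pa:jordan}. By \ref{pa:table} and Lemmas~\ref{lem:F4} to \ref{lem:E8}, we have $K(N)\subseteq\Q(S)$ for all $N\in\mathcal N(S)$. Conversely, suppose $k\in\gal$ fixes all these fields. If $d=1$ then $k\in\Gamma(S)$ by Proposition~\ref{prop:inndiag}. If $d>1$ then $k_p$ and $k_{p'}$ lie in $\Gamma(S)$, by Lemma~\ref{lem:diag-p} and Proposition~\ref{prop:diag-pprime}. In either case $k$ fixes $\Q(S)$.
\end{proof}

\end{document}
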